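\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rL}{\text{L}}
\newcommand{\rR}{\text{R}}
\newcommand{\rs}[1]{\textbf{#1:}~}
\newcommand{\nrow}[3]{$#1$ & \parbox[t]{4.2cm}{\raggedright #2\strut} & \parbox[t]{11cm}{\raggedright #3\strut}\\[0.6ex]}

\begin{document}

\title{Complete webs of heterotic T--folds and a classification of intrinsic asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether a heterotic orbifold is symmetric can depend on the coordinates used to describe it, as the webs of T--folds associated with free fermionic models illustrate. We extend these webs to arbitrary point groups and moduli by labelling their members with Cartan subalgebras of a current algebra. This gives a necessary and sufficient condition for intrinsic asymmetry. It also settles the status of the proposed extension of T--duality: the equivalences persist on explicit loci beyond the free fermionic points, but not throughout moduli space. Finally, we show that a six--dimensional $\Z_2$ Narain orbifold with eight supercharges is intrinsically asymmetric precisely if its gauge group has rank below sixteen or it belongs to one of 87 families, which we list. Fifty of these families have moduli, and their generic members are not isomorphic to any symmetric orbifold.
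\end{abstract}

\maketitle

\section{Introduction}

Toroidal orbifolds~\cite{DHVW} and free fermionic models~\cite{FF} are exactly solvable heterotic vacua. Asymmetric orbifolds~\cite{NSV}, or T--folds, twist left-- and right--movers differently and can thereby remove geometric moduli. To use them for moduli stabilisation, one has to know when the asymmetry belongs to the theory and when it is an artefact of the chosen coordinates.

Faraggi, Groot Nibbelink and Percival~\cite{FGP} showed that the different pairings of the fermions in one model produce a web of T--folds, some symmetric and some not. They called a model intrinsically asymmetric if none of its bosonisations is symmetric, and gave a sufficient test in terms of Thirring interactions. They also asked whether these equivalences are a general duality or exist at free fermionic points only. Subsequent classifications~\cite{DFP,FGP2} work at the free fermionic point. For general Narain orbifolds, symmetry has been characterised up to ordinary T--duality~\cite{GV}, and individual six--dimensional models without neutral hypermultiplets are known~\cite{BHTV}.

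The mechanism used below has a long history. A change of Cartan subalgebra trades shifts for rotations, both at $c=1$~\cite{Ginsparg} and in gauge embeddings~\cite{INQ}. Its elementary order two form is the Cayley transform of Lie theory~\cite{KS,Knapp}, and Acharya \textit{et al.}~\cite{AAFNZ} used it to connect non--supersymmetric $T^3/\Z_2$ models. The role of roots in rank reduction is discussed in~\cite{AAFNZ2}. Replacing an indefinite lattice by a Niemeier lattice is the Kneser--Nishiyama method~\cite{Nishiyama}, and $c=24$ theories were related to vacua with sixteen supercharges in~\cite{FP}.

Here we show that this mechanism accounts for the entire web. We then determine where in moduli space the equivalences hold, derive an exact criterion for intrinsic asymmetry, and solve it for $\Z_2$ Narain orbifolds in six dimensions. All models are assumed to preserve some target space supersymmetry.

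\section{Bosonic T--fold models}

A compactification to $d=10-D$ dimensions has $D$ right--moving coordinates $X_\rR$ and $D+16$ left--moving ones $X_\rL$. Its momenta form an even self--dual lattice $\Gamma$ with norm $p^2=p_\rL^2-p_\rR^2$. The internal supercurrent is
\begin{equation}\label{eq:TF}
T_\text{F}=i\,\chi^i\,\partial X_\rR^i\,.
\end{equation}
An element $g$ of a finite orbifold group $G$ acts on the vertex operators $E_p={:}e^{ip\cdot X}{:}$ as a roto--translation,
\begin{equation}\label{eq:action}
g\,E_p=(\text{phase})\,E_{\theta p}\,,\qquad \theta=(\theta_\rR|\theta_\rL)\,,
\end{equation}
and rotates $\chi$ by $\theta_\rR$. The orbifold is \textit{symmetric} if
\begin{equation}\label{eq:sym}
\theta_\rL\simeq\theta_\rR\oplus 1_{16}
\end{equation}
as representations of $G$~\cite{FGP,GV}.

Two orbifolds are \textit{descriptions} of the same model if their worldsheet theories are isomorphic with the same $T_\text{F}$ and, up to $O(D)$, the same $\chi^i$. This assumption on the holomorphic side is the one made in~\cite{FGP}. On the anti--holomorphic side we impose no restriction. A model is \textit{intrinsically asymmetric} if it has no symmetric description.

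\section{Bosonisations}

\subsection{The parent theory}

Let $G_0\subset G$ consist of the elements with $\theta_\rR=1$. The orbifold by $G_0$ alone has sixteen supercharges and will be called the \textit{parent}. The model is the orbifold of the parent by the \textit{point group} $P=G/G_0$, which acts on $\chi$ in a faithful representation $\rho$. In a fermionic model, the parent is built from the boundary condition vectors that treat all $\chi^i$ like the spacetime fermions $\psi^\mu$.

The parent can be recovered from the model. The monodromies of $\chi$ form the group $\rho(P)$. The Neveu--Schwarz operators around which $\chi$ is single valued are the $P$--invariant operators of the parent.

Now let $O_a$ be any irreducible $P$--multiplet of parent operators. Since $\rho$ is faithful, the dual multiplet is realised by polynomials $\phi^a$ in $\partial X_\rR$ and its derivatives. All operators in the expansion of $\phi^a(z)O_a(0)$ are invariant, and a further operator product with $\phi_b^\dagger$ returns $O_b$. So the invariant operators, together with $\chi$ and $\partial X_\rR$, generate the parent. Hence \textit{the parent and the action of $P$ on it are the same in every description.}

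\subsection{Anti--holomorphic coordinates}

The internal anti--holomorphic currents of the parent form a compact Lie algebra $\fg$ on which $P$ acts. It includes any currents from $G_0$--twisted sectors. Its rank is at most the central charge $D+16$.

Suppose that $\rk\fg=D+16$ and let $\fh$ be any Cartan subalgebra. Its currents can be written as $i\bar\partial X_\rL^a$. Together with $\partial X_\rR$ and $\chi$ they saturate both central charges, so the state space is a sum of Fock spaces. Locality and modular invariance make their momenta an even self--dual lattice. Thus $\fh$ presents the parent as a Narain compactification. If $\fh$ is \textit{stable}, meaning that $P$ maps it to itself, then $P$ permutes the Fock spaces and acts as in~\eqref{eq:action}.

Conversely, call a description \textit{reduced} if $G_0$ contains only shifts. These can be absorbed in $\Gamma$~\cite{GV}. The currents $\bar\partial X_\rL$ of a reduced description survive in the parent and span a stable Cartan subalgebra of dimension $D+16$. Therefore:

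\textit{Reduced descriptions require $\rk\fg=D+16$. They are then given precisely by the stable Cartan subalgebras $\fh\subset\fg$, with $\theta_\rL$ the action of $P$ on $\fh$.}

We call this set the \textit{web} of the model. By~\eqref{eq:sym} it contains every symmetric description. A fermion pairing is the special case in which $\fh$ is spanned by the bilinears $\bar f^{2a-1}\bar f^{2a}$.

Write $\fg=\fk\oplus\fp$, with $\fk$ the invariant subalgebra and $\fp$ its orthogonal complement. The group $K$ generated by $\fk$ commutes with $P$. Hence $K$--conjugate Cartan subalgebras give isomorphic lattice data, that is, descriptions related by ordinary T--duality.

\section{Extension of the T--duality group}

\subsection{Prime order webs}

Let $P=\langle g\rangle$ have prime order $\ell$ and let $\rk\fg=D+16$. The \textit{twist number} $n=\dim(\fh\cap\fp)$ counts the twisted left--moving directions. The roots of $\fg$ are the $\alpha\in\Gamma$ with $\alpha^2=2$ and $\alpha_\rR=0$.

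Suppose that some root satisfies
\begin{equation}\label{eq:down}
\alpha+\theta\alpha+\dots+\theta^{\ell-1}\alpha=0\,.
\end{equation}
Its orbit spans a space of dimension $\ell-1$, on which $\theta$ is irreducible over $\mathbb{Q}$. The roots in this space form fewer than $\ell$ simple components. So $\theta$ preserves each component, and by irreducibility there is only one. It must be $A_{\ell-1}$, since no other simply laced system of this rank has an automorphism of order $\ell$.

On this $su(\ell)$ the action of $g$ is inner, so it fixes some Cartan subalgebra pointwise. Substituting that subalgebra for $\fh\cap su(\ell)$ is a \textit{lowering move}, $n\to n-(\ell-1)$.

If no root satisfies~\eqref{eq:down}, then no root vanishes on $\fh\cap\fk$. In that case $\fh\cap\fk$ is a Cartan subalgebra of $\fk$ and $\fh$ is its centraliser. Such an $\fh$ is unique up to $K$ and has twist number
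\begin{equation}
n_-=\rk\fg-\rk\fk\,.
\end{equation}
Let $n_+$ be the largest dimension of a stable Abelian subspace of $\fp$. The centraliser of such a subspace has full rank. Like every compact Lie algebra with an automorphism of finite order, it has a stable Cartan subalgebra~\cite{BM}, and this contains the subspace. So $n_+$ is the largest twist number. Lowering repeatedly gives:

\textit{The web is connected by lowering moves and has a unique lowest member. Its twist numbers are exactly $n_-,\,n_-+(\ell-1),\,\ldots,\,n_+$.}

\subsection{Order two webs}

For $\ell=2$ the inverse \textit{raising move} needs an \textit{odd root},
\begin{equation}\label{eq:up}
\theta\alpha=\alpha\,,\qquad gE_\alpha=-E_\alpha\,.
\end{equation}
It replaces $i\alpha\cdot\bar\partial X_\rL$ by $E_\alpha+E_{-\alpha}$. The centraliser of $\fh\cap\fp$ is spanned by $\fh$ and the $E_\alpha$ with $\theta\alpha=\alpha$. So there is no odd root precisely if $\fh\cap\fp$ is maximal Abelian in $\fp$.

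All such Cartan subalgebras are $K$--conjugate~\cite{Knapp}. Hence the highest member of the web is unique too, and $n_+$ is the real rank of $\fk\oplus i\fp$.

For the model in Table~III of~\cite{FGP} this real form is $so(4,4)\oplus so(4,28)$, so that $n=0,1,\ldots,8$. Pairings reach only the even values. The permutation $(2a\,2b)$ used there to turn a shift into a twist is a product of two raising moves, along the roots $e_a\pm e_b$.

\section{Moduli}

Take any $P$, two stable Cartan subalgebras $\fh$ and $\fh'$, and their intersection $\fc$. The $P$--invariant operators
\begin{equation}
m_{ia}\,\partial X_\rR^i\,\bar J^a\,,\qquad \bar J^a\in\fc\,,
\end{equation}
are Narain moduli of both descriptions. A finite deformation boosts the charges under $\partial X_\rR$ and $\fc$. It leaves everything that commutes with these currents unchanged. The centraliser of $\fc$ thus remains a current algebra with the same action of $P$, and it still contains $\fh$ and $\fh'$. Hence \textit{the two descriptions stay equivalent on a locus of dimension $\dim(\rho\otimes\fc)^P$.}

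For $P=\Z_2$ there is an exact converse. Supersymmetry requires $\theta_\rR=(-1_4,1_{D-4})$, so a description has the local moduli space
\begin{equation}
\mathcal M_n=\mathrm{Gr}(n,4)\times\mathrm{Gr}(D+16-n,D-4)\,,
\end{equation}
where $\mathrm{Gr}(a,b)=O(a,b)/(O(a)\times O(b))$. By the previous section:
\begin{enumerate}
\item A description with smaller $n$ exists precisely where $\alpha_\rR=0$ for some norm two vector with $\theta\alpha=-\alpha$. Each such locus has codimension four.
\item A description with larger $n$ exists precisely where $\alpha_\rR=0$ for some norm two vector satisfying~\eqref{eq:up}. Each such locus has codimension $D-4$.
\item Everywhere else the reduced description is unique up to ordinary T--duality.
\end{enumerate}

This answers the question of~\cite{FGP}. The extension is not a general duality, since for $d<6$ the web of a generic $\Z_2$ T--fold has a single member. Neither is it confined to fermionic points, since for $d=6$ a raising move holds on all of $\mathcal M_n$. In the example above, the asymmetric descriptions with $n=3$ have twelve moduli and equal symmetric orbifolds for all their values. Only finitely many of these theories are real fermionic models.

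\section{Intrinsically asymmetric T--folds}

\subsection{The criterion}

Any $D+16$ independent commuting currents span a Cartan subalgebra. So~\eqref{eq:sym} becomes a condition on the finite--dimensional data $(\fg,P,\rho)$:

\textit{A model has a symmetric description if and only if $\fg$ contains $D+16$ independent commuting currents, of which $D$ transform like $\chi^i$ and sixteen are invariant.}

In particular, models with $\rk\fg<D+16$ are intrinsically asymmetric. The same holds if $\rho$ has an irrational character, since $\rho\oplus\fh$ preserves a lattice. For prime order, a representation with rational character is fixed by its dimension and its twist number, which is a multiple of $\ell-1$. In all remaining prime order cases a symmetric description therefore exists if and only if
\begin{equation}\label{eq:crit}
\rk\fg-\rk\fk\ \le\ n_\rR\ \le\ n_+\,,
\end{equation}
where $n_\rR$ is the number of twisted right--moving directions.

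\subsection{Real free fermionic models}

For real fermions supersymmetry gives $P\subset\Z_2\times\Z_2$. Group the $\bar f$ into sets with equal boundary conditions in the parent, and denote their charges under $P$ by $a,b,c\in\Z_2^2$.

First suppose that all currents of the parent are fermion bilinears. A stable Cartan subalgebra is then a splitting of the span of each set into planes that are permuted by $P$. There are three kinds of orbits:
\begin{itemize}
\item A fixed plane is a pair of charges $(a,b)$. Its current has charge $a+b$.
\item Two exchanged planes form a quartet $(a,b,a+c,b+c)$ with $c\neq0$. The currents have charges $a+b$ and $a+b+c$.
\item Four permuted planes use every charge twice and produce every charge once, which four pairs can also do.
\end{itemize}
So \textit{a symmetric description exists precisely if the sets can be divided into pairs and quartets that produce the charges of the $\chi^i$ and sixteen zeros.}

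If there are further currents, the answer can depend on the generalised GSO phases. Consider the four--dimensional twists $\mathbf b_1=\{\chi^{1\ldots4},y^{1\ldots4}\}$ and $\mathbf b_2=\{\chi^{3\ldots6},y^{3\ldots6}\}$. They allow no Thirring interaction and are given in~\cite{FGP} as an example of intrinsic asymmetry. Complete the basis by $\mathbf 1$, $\mathbf S$, $\mathbf z_1=\{\bar f^{1\ldots8}\}$ and $\mathbf z_2=\{\bar f^{9\ldots16}\}$, with phases such that $\bar f^{1\ldots16}$ form the $E_8$ theory. Then $\fg=e_8\oplus so(28)$.

The sectors $\mathbf z_1$, $\mathbf z_2$ and $\mathbf z_1+\mathbf z_2$ supply the three classes of $E_8$ roots outside $D_4\oplus D_4$. The four free signs $C(\mathbf z_i,\mathbf b_j)$ can be chosen to give these classes the three non--zero charges. In standard coordinates the roots
\begin{equation}
\begin{array}{cc}
e_1+e_5\,, & e_2+e_6\,,\\[0.5ex]
\tfrac12({+}{+}{+}{+}\,{-}{-}{-}{-})\,, & \tfrac12({+}{+}{-}{-}\,{-}{-}{+}{+})\,,\\[0.5ex]
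\tfrac12({+}{-}{+}{+}\,{-}{+}{+}{+})\,, & \tfrac12({+}{-}{-}{-}\,{-}{+}{-}{-})
\end{array}
\end{equation}
are mutually orthogonal, with one row in each class. The six currents $E_\alpha+E_{-\alpha}$ thus transform like $\chi^i$. They commute with each other and with the sixteen invariant Cartan currents orthogonal to these roots.

This model is therefore a symmetric $\Z_2\times\Z_2$ orbifold. The Thirring test excludes symmetric pairings, but it does not exclude symmetric descriptions.

\section{Classification in six dimensions}

Let $d=6$ and $P=\Z_2$, and let the parent be any Narain compactification. We require exactly eight supercharges, so that $\fk$ is the gauge algebra. By~\eqref{eq:crit} the model is intrinsically asymmetric precisely if $\rk\fk<16$ or $n_+\le3$.

The first case includes geometric orbifolds whose gauge rank is reduced by continuous Wilson lines~\cite{INQ}. In the second case even that interpretation is impossible, as $\fp$ does not contain four commuting currents. We now find all models of the second kind.

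\subsection{Lattice data}

Use the unique highest description, $n=n_+\le3$. Let $I$ and $N$ be the sublattices of $\Gamma$ on which $\theta=+1$ and $\theta=-1$. The first is positive definite of rank $20-n$ and the second has signature $(n,4)$. Both are 2--elementary: $2I^*\subset I$ and $2N^*\subset N$.

For $p\in I$ write $gE_p=(-1)^{u\cdot p}E_p$, where $u\in I^*/2I^*$ is twice the shift. Two lifts of $\theta$ with the same $u$ differ by a shift along $N$, which a change of origin removes. A \textit{family} is an isomorphism class of data $(\Gamma,\theta,u)$, and it has $4n$ moduli. The sign of the lift to spinors selects the chirality of the supercharges and is not counted.

The projection $\mu=\frac12(p+\theta p)$ runs over $I^*$. Applying $g$ to the operator product of $E_p$ and $gE_p$ gives $g^2E_p=(-1)^{2u\cdot\mu+2\mu^2}E_p$, cf.~\cite{HM}. The twisted sector has left--moving weights
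\begin{equation}\label{eq:weights}
\tfrac12\big(\mu+\tfrac12u\big)^2+\tfrac n{16}
\end{equation}
plus oscillator contributions in $\frac12\Z$. Level matching, which is the consistency condition for a cyclic orbifold~\cite{NSV,Vafa}, requires them to lie in $\frac12\Z$. So $g^2=1$, level matching and the absence of odd roots read
\begin{subequations}\label{eq:cond}
\begin{align}
u\cdot\mu-\mu^2&\in\Z &&\text{for all }\mu\in I^*,\\
u^2+\tfrac12n&\in4\Z\,,\label{eq:LM}\\
u\cdot\alpha&\in2\Z &&\text{for all roots of }I\,.
\end{align}
\end{subequations}
These conditions involve $(I,u)$ only. At generic moduli the gauge algebra has rank $20-n$ and the root system $R$ of $I$.

We use the following results of Nikulin on even 2--elementary lattices~\cite{Nikulin}. The possible discriminant forms depend only on the rank and on the signature modulo eight. An indefinite such lattice is determined by its signature and discriminant form, and every automorphism of the form lifts to the lattice. The last two statements also hold for $n=0$, where $N$ is $D_4$ or $A_1^4$ with reversed sign. Consequently $(I,u)$ determines the family.

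\subsection{Transfer to Niemeier lattices}

Set $s=n+4$. The signatures $(n,4)$ and $(s,0)$ agree modulo eight. By Nikulin's list, the possible discriminant forms of $N$ are those of the root lattices of rank $s$ among
\begin{equation}
\Sigma=A_1^s\,,\quad D_4A_1^{s-4}\,,\quad D_6A_1^{s-6}\,,\quad E_7\,.
\end{equation}
Gluing $I$ to $\Sigma$ instead of $N$ gives a Niemeier lattice $\Lambda$. The twist $-1$ on $\Sigma$ and the same $u$ define an involution $g$ of the chiral $c=24$ theory of $\Lambda$, again in its highest description.

As $\Sigma$ contains $s$ orthogonal roots, $s$ lowering moves turn $g$ into a pure shift,
\begin{equation}
gE_p=(-1)^{\lambda\cdot p}E_p\,,\qquad \lambda\in\Lambda/2\Lambda\,.
\end{equation}
The twisted weights exceed~\eqref{eq:weights} by $\frac14$, so~\eqref{eq:LM} becomes $\lambda^2\equiv2\bmod4$. Every step is reversible, and the highest and lowest descriptions are unique. Hence families with a choice of gluing correspond one--to--one to the orbits of such classes $\lambda$ with real rank $4\le s\le7$.

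Choose $\lambda$ shortest in its class. Its length can be bounded by an argument of the type used for dimension formulae~\cite{Montague}. Consider
\begin{equation}
Z(\tau)=\frac1{\eta^{24}}\sum_{p\in\Lambda}(-1)^{\lambda\cdot p}q^{p^2/2}=q^{-1}+\operatorname{tr}g+\dots\,,
\end{equation}
where the trace is over the currents. The function $Z(-1/\tau)$ is the corresponding sum over $\Lambda+\frac12\lambda$ without signs, and its exponents lie in $\frac14+\frac12\Z$. So $Z$ transforms under $\Gamma_0(2)$ with a sign that does not depend on $\Lambda$ or $\lambda$.

If $\lambda^2\ge10$, then $Z$ vanishes at the cusp $\tau=0$. The squared difference of two such functions is a bounded modular function with a zero, and so vanishes. Thus $\operatorname{tr}g$ can be read off from one example. The vector $\lambda=(1^{10},0^{14})$ in the $D_{24}$ Niemeier lattice gives $190+378-560=8$. But the highest description gives
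\begin{equation}
\operatorname{tr}g=24-2s+|R|\ \ge\ 10\,.
\end{equation}
This excludes $\lambda^2\ge10$.

The case $\lambda^2=2$ occurs precisely if one of the weights~\eqref{eq:weights} vanishes. The twisted sector then contains gravitini and there are sixteen supercharges. This leaves $\lambda^2=6$. A vector of norm six is shortest in its class precisely if $|\lambda\cdot\alpha|\le2$ for all roots. The other shortest vectors are $-\lambda$ and the reflections $\pm(\lambda-2\alpha)$ with $\lambda\cdot\alpha=2$, so they all lie in one orbit.

\begin{table*}
\caption{\label{tb:weights}
Dominant weights of level at most two, up to diagram symmetries, and their contributions to $s$, $\Sigma$ and $R$. For $A_{m-1}$, $k\le m/2$ is the glue class, $0\le x\le m$ and $x\equiv k\bmod2$. The fundamental weights $\omega_j$ are indexed modulo $m$ with $\omega_0=0$. We abbreviate $k=k_k$ and $v=v_1$. Weights of $E_m$ are labelled by their norms. The weights $0$, $[\frac{16}3]$ of $E_6$ and $[6]$ of $E_7$ act trivially on their factor. Here $D_2=A_1^2$ and $D_3=A_3$, while $A_{-1}$, $A_0$, $D_0$ and $D_1$ are empty.}
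\begin{ruledtabular}
\begin{tabular}{llllll}
Factor & Weight & Norm & $s$ & $\Sigma$ & $R$\\ \hline
$A_{m-1}$ & $k_x=\omega_{(k+x)/2}+\omega_{(k-x)/2}$ & $k(m-k)/m+|x-k|$ & $\min(x,m-x)$ & $A_1^s$ & $A_{m-2s-1}$\\[0.5ex]
$D_m$ & $v_j=(1^j,0^{m-j})$ & $j$ & $2\min(j,m-j)$ & $D_s$ & $D_{m-s}$\\
 & $t=(2,0^{m-1})$ & $4$ & $0$ & -- & $D_m$\\
 & $\sigma=\frac12(1^m)$, $\sigma'=\frac12(3,1^{m-1})$ & $m/4$, $m/4+2$ & $\lfloor m/2\rfloor$ & $A_1^s$ & $A_1^s$\\[0.5ex]
$E_6$ & $[\frac43]$, $[4]$ & & $2$ & $A_1^2$ & $A_3$\\
 & $[2]$, $[\frac{10}3]$ & & $4$ & $D_4$ & --\\[0.5ex]
$E_7$ & $[\frac32]$ & & $3$ & $A_1^3$ & $D_4$\\
 & $[2]$, $[4]$ & & $4$ & $D_4$ & $A_1^3$\\
 & $[\frac72]$ & & $7$ & $E_7$ & --\\[0.5ex]
$E_8$ & $[2]$ & & $4$ & $D_4$ & $D_4$\\
 & $[4]$ & & $8$ & $E_8$ & --
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{\label{tb:list}
All orbits of shortest vectors $\lambda$ of norm six with $4\le s\le7$, in the notation of Table~\ref{tb:weights}. Bold numbers give $s=n+4$ and exponents denote repetition. The lattices $D_{24}$, $E_8^3$, $A_1^{24}$ and the Leech lattice contribute nothing. Entries with the same letter a, b or c define the same family. Entries joined by a slash have the same $R$ and blocks but define different families. For $s=7$ see Table~\ref{tb:seven}.}
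\begin{ruledtabular}
\begin{tabular}{lll}
$\Lambda$ & Glue words of norm four & Vectors $\lambda$\\ \hline
\nrow{D_{16}E_8}{$(\sigma,0)$}{\rs4 $(t,[2])$}
\nrow{A_{24}}{$(5)$}{\rs6 $(0_6)^{\rm a}$ \quad \rs7 $(5_7)$}
\nrow{D_{12}^2}{$(\sigma,v)$}{\rs4 $(t,v_2)$}
\nrow{A_{17}E_7}{$(3,[\frac32])$, $(6,0)$}{\rs4 $(3_1,[\frac32])$, $(6_4,0)$ \quad \rs6 $(0_6,0)$, $(0_2,[4])$}
\nrow{D_{10}E_7^2}{$(\sigma,[\frac32],0)$, $(v,[\frac32]^2)$}{\rs4 $(t,[2],0)$}
\nrow{A_{15}D_9}{$(2,\sigma)$, $(4,v)$, $(8,0)$}{\rs4 $(2_0,\sigma)$, $(4_2,v)$ \quad \rs6 $(0_6,0)/(8_6,0)$, $(0,v_6)$, $(2,\sigma')$}
\nrow{D_8^3}{$(\sigma,v,v)$, $(\sigma,\sigma,0)$}{\rs4 $(v_6,0,0)$, $(t,v_2,0)$}
\nrow{A_{12}^2}{$(1,5)$, $(2,3)$}{\rs4 $(1,5_3)$ \quad \rs6 $(0_6,0)^{\rm a}$, $(0_4,0_2)^{\rm b}$ \quad \rs7 $(1,5_7)$, $(2_4,3)$, $(2,3_5)$}
\nrow{A_{11}D_7E_6}{$(1,\sigma,[\frac43])$, $(2,v,[\frac43])$, $(3,\sigma,0)$, $(4,0,[\frac43])$, $(6,v,0)$}{\rs4 $(0_2,0,[4])$, $(0,t,[2])$, $(2_0,v,[\frac43])$, $(3_1,\sigma,0)$, $(4_2,0,[\frac43])$ \newline \rs6 $(0_6,0,0)$, $(0,v_2,[4])$, $(1,\sigma',[\frac43])$, $(3,\sigma',0)$, $(6_4,v,0)$}
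\nrow{E_6^4}{$([\frac43]^3,0)$}{\rs6 $([4],[2],0,0)$}
\nrow{A_9^2D_6}{$(2,4,0)$, $(5,0,\sigma)$, $(1,2,\sigma)$, $(1,3,v)$}{\rs4 $(0_6,0,0)$, $(2_0,4,0)$, $(2,4_2,0)$, $(1,2_0,\sigma)$, $(1,3_1,v)$ \newline \rs6 $(0_4,0_2,0)/(2,4_6,0)$, $(0_2,0,v_4)$, $(5_3,0,\sigma)$, $(1,2,\sigma')$}
\nrow{D_6^4}{$(\sigma,\sigma,v,0)$, $(v^4)$}{\rs4 $(t,v_2,0,0)$}
\nrow{A_8^3}{$(1,1,4)$, $(1,2,2)$, $(3,3,0)$}{\rs4 $(1,1,4_2)$, $(3_1,3,0)$ \quad \rs5 $(1,1,4_6)$ \quad \rs6 $(0_4,0_2,0)^{\rm b}$, $(0_2^3)^{\rm c}$ \newline \rs7 $(1,2,2_4)$, $(1_3,2,2)$, $(3_5,3,0)$}
\nrow{A_7^2D_5^2}{$(1,1,\sigma,v)$, $(2,2,v,0)$, $(4,4,0,0)$, $(2,0,\sigma,\sigma)$, $(1,3,\sigma,0)$, $(4,0,v,v)$}{\rs4 $(0_2,0,v_4,0)$, $(0,0,t,v_2)$, $(2_0,2,v,0)$, $(2_0,0,\sigma,\sigma)$, $(1,3_1,\sigma,0)$ \newline \rs6 $(0_4,0_2,0,0)/(4_2,4,0,0)$, $(1,3_5,\sigma,0)/(1,3,\sigma',0)$, $(0,0,v_4,v_2)$, $(1,1,\sigma',v)$, $(2,0,\sigma',\sigma)$, $(4_2,0,v,v)$}
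\nrow{A_6^4}{$(1^3,2)$, $(0,1,2,3)$}{\rs4 $(0,1,2_0,3)$, $(0,1,2,3_1)$ \quad \rs5 $(0_4,0_2,0,0)$, $(0,1,2,3_5)$ \newline \rs6 $(0_2^3,0)$, $(1^3,2_4)$ \quad \rs7 $(1_3,1,1,2)$, $(0,1,2_4,3)$}
\nrow{A_5^4D_4}{$(3,3,0,0,v)$, $(2^3,0,0)$, $(1,1,2,0,v)$, $(1^3,3,0)$}{\rs4 $(0_4,0_2,0^3)$, $(2_0,2,2,0,0)$, $(1,1,2_0,0,v)$, $(1^3,3_1,0)$ \newline \rs6 $(0_2^3,0,0)/(2_4,2,2,0,0)$, $(1,1,2_4,0,v)/(1,1,2,0,v_3)$, $(0_4,0^3,v_2)$, $(3_1,3,0,0,v)$}
\nrow{D_4^6}{$(v^4,0^2)$}{\rs4 $(t,v_2,0^4)$}
\nrow{A_4^6}{$(1^5,0)$, $(1^2,2^2,0^2)$}{\rs4 $(1^2,2_0,2,0^2)$ \quad \rs5 $(1^2,2_4,2,0^2)$ \quad \rs6 $(0_2^3,0^3)^{\rm c}$, $(1_3,1^4,0)$ \newline \rs7 $(1^5,0_2)$, $(1_3,1,2^2,0^2)$}
\nrow{A_3^8}{$(2^4,0^4)$, $(1^4,2,0^3)$}{\rs4 $(1^4,2_0,0^3)$ \quad \rs6 $(0_2^3,0^5)/(2_0,2^3,0^4)$, $(1_3,1^3,2,0^3)$}
\nrow{A_2^{12}}{$(1^6,0^6)$}{\rs5 $(1_3,1^5,0^6)$ \quad \rs7 $(1^6,0_2,0^5)$}
\end{tabular}
\end{ruledtabular}
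\end{table*}

\subsection{Enumeration}

After a Weyl reflection, the component of $\lambda$ in each simple factor is a dominant weight of level at most two. Table~\ref{tb:weights} lists these weights. The weights $k_x$ and $v_j$ define the real forms $su(x,m-x)$ and $so(2j,2m-2j)$, while $\sigma$ and $\sigma'$ define $so^*(2m)$. The last three columns follow from the standard data of the real forms~\cite{Knapp} and add up over the factors.

The glue word of $\lambda$ has minimal norm zero, four or six. The glue codes are given in Table~16.1 of~\cite{CS}, and the three cases are treated as follows.
\begin{itemize}
\item For the zero word, the norm is distributed over the factors as $6$, $4+2$ or $2+2+2$.
\item For a word of norm four, one component is replaced by a weight of the same class whose norm is larger by two. Examples are $k\to k_{k\pm2}$, $v\to v_3$ and $\sigma\to\sigma'$.
\item For a word of norm six, $\lambda$ is the minimal representative. Every such word has $s\ge8$.
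\end{itemize}
For instance, in $A_{12}^2$ the zero word gives $(0_6,0)$ and $(0_4,0_2)$, both with $s=6$. The word $(1,5)$ gives $(1_3,5)$, $(1,5_3)$ and $(1,5_7)$, with $s=8,4,7$. The word $(2,3)$ gives $(2_0,3)$, $(2_4,3)$, $(2,3_1)$ and $(2,3_5)$, with $s=3,7,3,7$. Table~\ref{tb:list} records the input and the outcome for all lattices.

Each entry is a single orbit of the symmetry group of the glue code~\cite{CS}. In the cases listed, this group is transitive on the placements for the zero word and on the words of a given type. The stabiliser of a word is transitive on the equal entries that can be replaced. For $k=m/2$ the two weights $k_{k\pm2}$ are exchanged by $-1$, except in $(1^3,3_1,0)$ and $(1^4,2_0,0^3)$. There they are exchanged by an odd element of the stabiliser of the word, which is $S_3$ and $S_4$ respectively.

The numbers of entries with $s=4,5,6,7$ are $37$, $5$, $43$ and $12$. As a check, the first entry has gauge algebra $so(32)\oplus so(8)$ and twisted hypermultiplets $(\mathbf{32},\mathbf 8_v+\mathbf 8_s+\mathbf 8_c)$. It satisfies the gravitational anomaly condition, $768-524=244$.

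\subsection{Identifications}

Two entries define the same family precisely if they are different gluings of one pair $(I,u)$. For $\Sigma=D_4$, $D_6$, $D_4A_1^2$, $A_1^4$ and $A_1^5$, all automorphisms of the discriminant form lift to $\Sigma$, so the gluing is unique. The only other cases in Table~\ref{tb:list} are $A_1^6$ and $A_1^7$.

The discriminant group of $A_1^s$ is $\Z_2^s$. It has a basis $\epsilon_i=\frac12\beta_i$ given by the roots $\beta_i$, and we set $\epsilon=\sum_i\epsilon_i$. The gluings correspond to \textit{frames}, which are sets of $s$ orthogonal classes of norm $\frac12\bmod2$. Such classes have Hamming weight one or five.

Call two members of a frame \textit{linked} if their sum is glued to a class of $I^*/I$ that contains a vector of norm one. This means that some root of $\Lambda$ projects to $\frac12(\beta_i+\beta_j)$. The non--compact factors involved have restricted root systems of type $C$ or $BC$. So this happens precisely if $\beta_i$ and $\beta_j$ lie in the same simple factor. Linking thus divides a frame into \textit{blocks}, whose sizes are the real ranks of the factors.

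For $s=6$ there are two frames, $\{\epsilon_i\}$ and $\{\epsilon_i+\epsilon\}$, and they have the same blocks. Comparing $R$ and the block sizes leaves the ten candidate pairs marked in Table~\ref{tb:list}.

For the pairs a, b and c, start from the entries in $A_{12}^2$, $A_8^3$ and $A_4^6$. The glue words $(5,1)$, $(4,1,1)$ and $(2,2,1,1,0,0)$ contain norm four vectors of Hamming weight five that are charged under a factor with $s=0$. In the other gluing their projections to $I^*$ give roots, which join this factor to one of the $\beta_i$. The other gluing is therefore the other entry of the pair, and these three pairs are identified.

The remaining seven pairs are separated by their twisted ground states. These are labelled by the shortest vectors of $I^*+\frac12u$, so the number of $R$--singlets among them depends only on $(I,u)$. In the shift description they have momenta $\pm\frac12\lambda$ and $\pm(\frac12\lambda-\alpha)$ with $\lambda\cdot\alpha=2$.

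For the first pair they form $(\mathbf{20},\mathbf 1)$ and $(\mathbf 1,\mathbf{10}+\overline{\mathbf{10}})$ of $su(6)\oplus su(10)$, and $R$ contains $su(4)\subset su(10)$. This gives $20$ and $12$ singlets. In the order of the table, the seven pairs give
\begin{equation}
20/12\,,\ \ 12/8\,,\ \ 12/4\,,\ \ 6/2\,,\ \ 8/4\,,\ \ 4/0\,,\ \ 8/0\,.
\end{equation}
None of them is identified, so there are $40$ families with $s=6$.

For $s=7$, label the 28 classes of norm $\frac12$ by pairs from $\{0,\ldots,7\}$, with $\{0i\}=\epsilon_i$ and $\{ij\}=\epsilon+\epsilon_i+\epsilon_j$. Two of them are orthogonal precisely if the pairs overlap. So there are eight frames, each consisting of the pairs that contain a given label $a$.

The sum $\{ab\}+\{ac\}=\{bc\}+\epsilon$ does not depend on $a$. Linking therefore defines a partition of the eight labels, and the blocks of frame $a$ arise by deleting $a$. Every deletion must occur among the entries with the same $R$.

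Table~\ref{tb:seven} sorts the twelve entries by $R$. In each row the first entry extends to only one partition with this property, and the deletions of that partition exhaust the row. Each row is thus one family.

\begin{table}[t]
\caption{\label{tb:seven} The twelve entries with $s=7$ form five families.}
\begin{ruledtabular}
\begin{tabular}{lll}
$R$ & Block sizes of the entries & Partition\\ \hline
$A_{10}$ & $(6,1)$, $(7)$ & $(7,1)$\\
$A_8A_2$ & $(5,2)$, $(4,3)$ & $(5,3)$\\
$A_6A_4$ & $(4,2,1)$, $(4,3)$, $(3,3,1)$ & $(4,3,1)$\\
$A_4^2A_2$ & $(3,2,2)$, $(3,2,1,1)$, $(2,2,2,1)$ & $(3,2,2,1)$\\
$A_2^5$ & $(2,1^5)$, $(1^7)$ & $(2,1^6)$
\end{tabular}
\end{ruledtabular}
\end{table}

Altogether:

\textit{A six--dimensional $\Z_2$ Narain orbifold with eight supercharges is intrinsically asymmetric if and only if its gauge group has rank below sixteen or it arises from Table~\ref{tb:list}. The table defines 87 families, of which $37$, $5$, $40$ and $5$ have $0$, $4$, $8$ and $12$ Narain moduli, respectively.}

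\subsection{Independence of the holomorphic bosonisation}

So far the fermions $\chi^i$ were held fixed. For generic members of the fifty families with moduli, this assumption can be dropped.

Consider any toroidal orbifold, with pure shifts absorbed in $\Gamma$. Divide the character of its purely holomorphic internal operators by that of the free fields $\chi$ and $\partial X_\rR$, and let $q\to1$. If $\Gamma$ has a non--zero vector with $p_\rL=0$, infinitely many Fock spaces contribute and the ratio diverges.

Otherwise every non--trivial twist has $\theta_\rL\ne1$, since $p-\theta p$ would provide such a vector. Twisted sectors then contain no holomorphic operators, and only the $P$--invariant polynomials in the free fields remain. Traces of non--trivial elements of $P$ are exponentially suppressed relative to the identity, so the ratio tends to $1/|P|$.

For $n\ge1$ a generic right--moving four--plane contains no lattice vector, and the limit is $\frac12$. Any toroidal orbifold with an isomorphic worldsheet theory thus has $|P|=2$, and its only holomorphic currents are the bilinears $\chi^i\chi^j$. These currents determine the $\chi^i$ up to $O(4)$, so this orbifold is a description in the sense used above. Hence \textit{generic members of these fifty families are not isomorphic to any symmetric orbifold, whatever its point group.}

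\section{Discussion}

The webs of~\cite{FGP} are part of a structure that needs neither free fermions nor order two. Their members are the stable Cartan subalgebras of the parent current algebra. The equivalences between them glue different Narain moduli spaces along loci of enhanced symmetry of the parent.

Intrinsic asymmetry can therefore be decided from the action of the point group on a finite--dimensional Lie algebra. It turns out to be independent of whether a given description has its moduli frozen. Models without any Thirring interaction can be symmetric orbifolds, while fifty families with moduli admit no symmetric description.

Some questions remain open. For composite point groups the criterion is exact, but we have not reduced it to inequalities like~\eqref{eq:crit}. Parents of reduced rank always give intrinsically asymmetric models, and these were not enumerated. The 37 models without Narain moduli have additional holomorphic currents. Their intrinsic asymmetry is established with the $\chi^i$ held fixed, and other choices of these fermions might relate them to each other or to symmetric orbifolds. Finally, our results concern orbifold theories only and do not exclude transitions to smooth geometries through twisted fields.

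\begin{thebibliography}{99}

\bibitem{DHVW} L.~J.~Dixon, J.~A.~Harvey, C.~Vafa and E.~Witten, Nucl. Phys. \textbf{B261}, 678 (1985); \textbf{B274}, 285 (1986).

\bibitem{FF} I.~Antoniadis, C.~Bachas and C.~Kounnas, Nucl. Phys. \textbf{B289}, 87 (1987); H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, Nucl. Phys. \textbf{B288}, 1 (1987).

\bibitem{NSV} K.~S.~Narain, M.~H.~Sarmadi and C.~Vafa, Asymmetric orbifolds, Nucl. Phys. \textbf{B288}, 551 (1987).

\bibitem{FGP} A.~E.~Faraggi, S.~Groot Nibbelink and B.~Percival, Free fermionic webs of heterotic T--folds, arXiv:2306.16443.

\bibitem{DFP} L.~A.~Detraux, A.~E.~Faraggi and B.~Percival, Classification of Pati--Salam asymmetric $\Z_2\times\Z_2$ heterotic string orbifolds, arXiv:2604.07950.

\bibitem{FGP2} A.~E.~Faraggi, S.~Groot Nibbelink and B.~Percival, Classification of order--two T--duality orbifolds at the $SO(12)$ free fermionic point, arXiv:2609.25213.

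\bibitem{GV} S.~Groot Nibbelink and P.~K.~S.~Vaudrevange, T--duality orbifolds of heterotic Narain compactifications, arXiv:1703.05323; S.~Groot Nibbelink, A worldsheet perspective on heterotic T--duality orbifolds, arXiv:2012.02778.

\bibitem{BHTV} Z.~K.~Baykara, Y.~Hamada, H.-C.~Tarazi and C.~Vafa, On the string landscape without hypermultiplets, arXiv:2309.15152.

\bibitem{Ginsparg} P.~Ginsparg, Curiosities at $c=1$, Nucl. Phys. \textbf{B295}, 153 (1988).

\bibitem{INQ} L.~E.~Ib\'a\~nez, H.~P.~Nilles and F.~Quevedo, Phys. Lett. \textbf{B192}, 332 (1987); S.~F\"orste, H.~P.~Nilles and A.~Wingerter, The Higgs mechanism in heterotic orbifolds, arXiv:hep-th/0512270.

\bibitem{KS} B.~Kostant, Proc. Natl. Acad. Sci. USA \textbf{41}, 967 (1955); M.~Sugiura, J. Math. Soc. Japan \textbf{11}, 374 (1959).

\bibitem{Knapp} A.~W.~Knapp, \textit{Lie Groups Beyond an Introduction}, 2nd ed. (Birkh\"auser, 2002), Chap.~VI and App.~C.

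\bibitem{AAFNZ} B.~S.~Acharya, G.~Aldazabal, A.~Font, K.~Narain and I.~G.~Zadeh, Heterotic strings on $T^3/\Z_2$, Nikulin involutions and M--theory, arXiv:2205.09764.

\bibitem{AAFNZ2} G.~Aldazabal, E.~Andr\'es, A.~Font, K.~Narain and I.~G.~Zadeh, Asymmetric orbifolds, rank reduction and heterotic islands, arXiv:2501.17228.

\bibitem{Nishiyama} K.~Nishiyama, Japan. J. Math. \textbf{22}, 293 (1996).

\bibitem{FP} B.~Fraiman and H.~Parra De Freitas, Unifying the 6D $\mathcal N=(1,1)$ string landscape, arXiv:2209.06214.

\bibitem{BM} A.~Borel and G.~D.~Mostow, On semi--simple automorphisms of Lie algebras, Ann. Math. \textbf{61}, 389 (1955).

\bibitem{HM} J.~A.~Harvey and G.~W.~Moore, An uplifting discussion of T--duality, arXiv:1707.08888.

\bibitem{Vafa} C.~Vafa, Nucl. Phys. \textbf{B273}, 592 (1986); P.~Cheng and H.~Parra De Freitas, Dai--Freed anomalies and level matching in heterotic asymmetric orbifolds, arXiv:2604.19634.

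\bibitem{Nikulin} V.~V.~Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. \textbf{14}, 103 (1980), Theorems 3.6.2 and 3.6.3.

\bibitem{Montague} P.~S.~Montague, Nucl. Phys. \textbf{B428}, 233 (1994).

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \textit{Sphere Packings, Lattices and Groups}, 3rd ed. (Springer, 1999), Chaps.~16 and~18.

\end{thebibliography}

\end{document}
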